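\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Contracting subanalytic sets like cones]{Contracting subanalytic sets like cones: logarithm, geodesics and minimal varieties at a singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every subanalytic germ is preserved by a semigroup of injective mappings $\Phi_t$, $0<t\le1$, which are $t$-Lipschitz, as are the homotheties of a cone. The mappings $\Phi_t/t$ converge to a $1$-Lipschitz ``logarithm'', tangent to the identity, with values in the tangent cone. No assumption is made on the dimension or on the singularities.

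It follows that minimal varieties in an arbitrary subanalytic set satisfy a monotonicity formula at every point, so that their densities exist and their tangent varifolds are cones. It also follows that the velocities of the geodesics issued from a singular point converge at a uniform H\"older rate, and that a geodesic near this point turns around it by at most $\pi+o(1)$. The proof re-parameterizes finite tuples of points instead of the metric.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a subanalytic subset of $\R^N$, for instance a real or complex analytic set, or its regular part, and measure lengths and volumes in $X$ with the Euclidean metric. When $X$ is a cone with vertex $0$, the homothety of ratio $t$ preserves $X$ and multiplies distances by $t$. The behaviour of geodesics and of minimal varieties at the vertex follows from this one fact. What remains of it at an arbitrary singular point?

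One approach is to reduce the metric on a resolution of $X$. Kurdyka and Paunescu \cite{KP} diagonalize analytic families of symmetric matrices after blowings-up. Grandjean \cite{Gr2} reduces in the same way any analytic normal operator of a vector bundle, with the inner metric of singular sets as motivation. Normal forms of that metric are obtained for real surfaces in \cite{Gr1} and, up to quasi-isometry, in dimension three in \cite{BBGM}. Another approach is Lipschitz geometry \cite{Mo,Pa2}, which works in all dimensions. Its result closest to ours is Valette's Lipschitz conic structure theorem \cite[Theorem 3.4.1]{Va}: a subanalytic germ retracts onto its base point through mappings $r_t$ which are $Ct$-Lipschitz, for some constant $C$.

Less is known of the Riemannian geometry itself. Bernig and Lytchak \cite{BL} proved that a geodesic of a compact subanalytic set has a direction at its starting point. The whole family of geodesics is described at conical points by Melrose and Wunsch \cite{MW}, and for classes of cuspidal points by Grandjean and Grieser \cite{GG}. De Pauw and Hardt \cite{DH} solve Plateau problems in compact subanalytic sets, and point out that many regularity questions about the solutions are open.

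\smallskip\noindent
{\bf Observations.} \emph{1) Such questions cannot be settled up to quasi-isometry. The metric $dr^2+r^2(2+\sin(4\log r))^2d\theta^2$ is quasi-isometric to the flat plane. Yet it has closed geodesics accumulating at the origin, and the area of the disc of radius $r$, divided by $r^2$, has no limit.}

\emph{2) What they require is a vector field $W$, tangent to $X$ and close to the Euler field, such that $W-\id$ is monotone:}
$$\la W(x)-W(y),x-y\ra\ \ge\ |x-y|^2 .$$

\smallskip\noindent
{\bf Example.} Let $X=\{x^2+y^2=z^4,\ z\ge0\}$. The field $W=(2x,2y,z)$ has these properties. It generates $\Phi_t(x,y,z)=(t^2x,t^2y,tz)$, and $\Phi_t/t$ converges to the orthogonal projection on the axis, which maps $X$ onto its tangent cone.

\smallskip\noindent
{\bf Comments on the example.} \emph{At distance $r$ from the tip the horn has width $s\approx r^2$, and the transverse rate $2$ is $\log s/\log r$. This rule makes sense for any set: at the scale $s$, expand at the rate $\log s/\log r$, orthogonally to the smallest stratum visible at that scale.}

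\medskip
Let $B_r$ be the closed ball of radius $r$ centered at $0$. The tangent cone of $X$ is the set of the limits of $x_n/t_n$, with $x_n\in X$ and $t_n\to0^+$. Our main result is:

\medskip\noindent
{\bf Theorem \ref{thm:main}.} \emph{Let a finite family of subanalytic subsets of $\R^N$ be given. There exist $r_0,p,C>0$ and injective mappings $\Phi_t:B_{r_0}\to B_{r_0}$, $0<t\le1$, fixing $0$, with $\Phi_1=\id$ and $\Phi_{st}=\Phi_s\circ\Phi_t$, such that:}

\emph{(a) $|\Phi_t(x)-\Phi_t(y)|\le t\,|x-y|$, and $\Phi_t^{-1}(X)=X\cap B_{r_0}$ for each $X$ in the family;}

\emph{(b) as $t\to0$, $\Phi_t/t$ converges uniformly to a $1$-Lipschitz mapping $\Psi$, with $\Psi\circ\Phi_t=t\Psi$ and $|\Psi(x)-x|\le C|x|\,|\log|x||^{-p}$;}

\emph{(c) $\Psi$ maps $X\cap B_{r_0}$ into the tangent cone of $X$, and onto a neighbourhood of $0$ in this cone when $X$ is closed.}

\medskip
The logarithm of a space of non-positive curvature is also $1$-Lipschitz, but here curvature may be unbounded of both signs. Since no constant stands in front of $t$, the mappings $\Phi_t$ can be used in first variation arguments. We obtain two applications.

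\medskip\noindent
{\bf Theorem \ref{thm:geo}} (short form). \emph{The geodesics of $X$ which tend to $0$ as $t\to0$ satisfy $|\dot\gamma(t)-\dot\gamma(0)|\le Ct^\eta$, with $C,\eta>0$ depending only on $X$. The radial projection on the unit sphere of a geodesic of $X$ lying in $B_r\setminus\{0\}$ has length at most $\pi+o(1)$ as $r\to0$.}

\medskip\noindent
{\bf Theorem \ref{thm:min}} (short form). \emph{A $k$-dimensional variety which is minimal in $X$ satisfies the monotonicity formula at $0$, with a correcting factor $1+O(|\log r|^{-p})$. It has a finite density at $0$, and all its tangent varifolds at $0$ are cones.}

\medskip
The existence of a limit direction is due to \cite{BL}. Theorem \ref{thm:geo} adds the convergence of the velocity at a uniform rate, without assuming minimality up to the singular point. It also covers the geodesics which miss that point, with the bound $\pi$ of the Euclidean plane.

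To build $W$ we superpose, over the dyadic scales, fields whose derivatives are positive semi-definite operators up to summable errors. The sum is not tangent to $X$, and must be corrected by a field of small Lipschitz constant. By a theorem of Fefferman and Shvartsman \cite{FS}, it is enough to do so on $2^N$ points at a time. This is where blowings-up are used: on a re-parameterization of the space of tuples all mutual distances are monomials, and the rule $\log s/\log r$ is exactly the one compatible with products of monomials. The idea of obtaining, from resolution of singularities, a field with positive derivative for use in a virial inequality goes back to Palamodov's work on the Lagrange--Dirichlet problem \cite{Pal}.

Section \ref{s:prelim} lists the results that we quote. Section \ref{s:mon} deals with flows of monotone fields, and Section \ref{s:flat} with a flatness estimate. Section \ref{s:key} proves the Key Lemma on tuples. The main construction is in Section \ref{s:local}, and Section \ref{s:gen} deduces Theorem \ref{thm:main} from it. Sections \ref{s:geo} and \ref{s:min} contain the applications.

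\section{Assorted preliminaries}\label{s:prelim}
$\bullet$ We may assume $N\ge2$. By \cite{Pa2} (see also \cite{NV}), the ball $B_1$ has a finite subanalytic \emph{Lipschitz stratification} for which $\{0\}$ and the traces of the given sets are unions of strata. We fix one. Unless otherwise stated, $C$ and the constants in $O(\cdot)$ depend only on it.

Let $S_j$ be the (closed) union of the strata of dimension at most $j$, and let $d_j=\dist(\cdot,S_j)$. Let $T_a$ be the tangent space at $a$ of the stratum of $a$, let $P_a$ be the orthogonal projection on $T_a$, and let $Q_a=\id-P_a$. A vector field $W$ is \emph{tangent} if $W(x)\in T_x$ for all $x$.

In a Lipschitz stratification, a tangent Lipschitz field defined on a set lying between $S_{j-1}$ and $S_j$, and vanishing on $S_0$, extends to a tangent field on $B_1$, its Lipschitz constant being multiplied by at most $C$ \cite[Proposition 1.5]{Pa1}. We apply this on $S_{j-1}\cup\{a\}$, to fields vanishing on $S_{j-1}$. Thus, if $a$ lies in a stratum of dimension $j\ge1$, there are linear mappings $\Xi_a(x):T_a\to T_x$, $x\in B_1$, with
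\begin{equation}\label{eq:Xi}
\Xi_a(a)=\id,\qquad |\Xi_a(x)-\Xi_a(y)|\le C\,|x-y|/d_{j-1}(a).
\end{equation}

\smallskip\noindent
$\bullet$ \emph{Finiteness principle} \cite[Theorem 1.1]{FS}. To each point $x$ of a metric space, let a non-empty compact convex set $\mathcal F(x)\subset\R^N$ be attached. If on every subset of at most $2^N$ points $\mathcal F$ has a $\Lambda$-Lipschitz selection, then $\mathcal F$ has a $C_N\Lambda$-Lipschitz selection, where $C_N$ depends only on $N$.

\smallskip\noindent
$\bullet$ A compact subanalytic set is the image of a compact analytic manifold by an analytic mapping \cite[Theorem 0.1]{BM1}. On a compact connected analytic manifold, finitely many non-zero ideals, each generated by finitely many analytic functions, become simultaneously principal and monomial after blowings-up \cite{BM2}. Both results are originally Hironaka's.

\smallskip\noindent
$\bullet$ Bounded subanalytic sets are definable in an o-minimal structure. We use definable choice and the monotonicity theorem, with bounds uniform in definable families \cite{DM}.

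\section{About monotone vector fields}\label{s:mon}
Our fields will not be Lipschitz. Call a field \emph{tame} if it has locally the modulus of continuity $O(s\log(1/s))$ and is locally Lipschitz outside $S_{N-1}$. A tame field is differentiable almost everywhere.

In this section $W$ is a tame tangent field on a punctured open ball $\mathcal O\subset B_1$ centered at $0$. We assume that $\la DW(x)v,v\ra\ge G(x,v)$ for almost every $x$ and all $v$, where $G(x,\cdot)$ is a positive definite quadratic form, continuous in $x$.

\begin{lemma}\label{lem:flow}
(i) If the segment $[x,y]$ lies in $\mathcal O$, then
$$\la W(y)-W(x),y-x\ra\ge\int_0^1G(x+\tau(y-x),y-x)\,d\tau.$$

(ii) The field $-W$ has a unique local flow $\varphi_u$. It is injective, it preserves each stratum, and it is locally $1$-Lipschitz for $u\ge0$.
\end{lemma}
\begin{proof}
Almost every line parallel to $y-x$ meets $S_{N-1}$ in a finite set, and meets the set where the hypothesis on $DW$ fails in a null set. Integrating gives (i) on these lines, hence on all lines by continuity.

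By Osgood's criterion, integral curves are unique in both directions of time. By Peano's theorem on a stratum, an integral curve starting there stays there for a short time. So the stratum is locally constant, hence constant, along a trajectory. The last claim follows from (i).
\end{proof}

\begin{lemma}\label{lem:var}
Let $f$ be a Lipschitz mapping from a ball of $\R^k$ to a compact subset of $\mathcal O$, let $\psi\ge0$ be a Lipschitz function on this ball, and let $f_u(z)=\varphi_{u\psi(z)}(f(z))$. For small $u>0$, almost everywhere and for all $e\in\R^k$,
$$|\partial_ef_u|^2\le|\partial_ef|^2-2u\big(\psi\,G(f,\partial_ef)+\partial_e\psi\,\la W(f),\partial_ef\ra\big)+u\rho_u|e|^2,$$
where $\rho_u\to0$ in $L^1$ as $u\to0$.
\end{lemma}
\begin{proof}
The mapping $(u,z)\mapsto f_u(z)$ is Lipschitz by Lemma \ref{lem:flow}. For $z'$ close to $z$, let $\Delta=f_u(z')-f_u(z)$. Then
$$\tfrac12\partial_u|\Delta|^2=-\psi(z)\la W(f_u(z'))-W(f_u(z)),\Delta\ra-(\psi(z')-\psi(z))\la W(f_u(z')),\Delta\ra .$$
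Use Lemma \ref{lem:flow} (i), integrate in $u$ and let $z'\to z$ in the direction $e$. Almost everywhere we get
$$|\partial_ef_u|^2\le|\partial_ef|^2-2\int_0^u\big(\psi\,G(f_\tau,\partial_ef_\tau)+\partial_e\psi\,\la W(f_\tau),\partial_ef_\tau\ra\big)\,d\tau .$$
In particular $\limsup_{u\to0}\|Df_u\|_{L^2}\le\|Df\|_{L^2}$. Since $Df_u\to Df$ weakly in $L^2$, the convergence is strong. We may therefore replace $f_\tau$ by $f$ in the integral, at the cost of the announced error.
\end{proof}

\section{Some elementary subanalytic geometry}\label{s:flat}
The next lemma is a pointwise bound for flatness numbers of the kind introduced by P.~Jones. Its uniformity in the linear mapping $A$ will matter.

\begin{lemma}\label{lem:flat}
For every $x\in\R^N$ and every $A\in GL_N(\R)$,
$$\sum_{s\in2^\Z}\ \frac1s\,\sup\big\{\dist(A(a-x),AT_a)\ :\ a\in B_1,\ |A(a-x)|\le3s\big\}\le C,$$
an empty supremum being $0$.
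\end{lemma}
\begin{proof}
We treat one stratum $\Sigma$ at a time. The manifolds $M=A(\Sigma-x)$ form a definable family. For $\rho>0$ let
$$\vartheta(\rho)=\sup\{\dist(b/\rho,T_bM):b\in M,\ |b|=\rho\}\in[0,1].$$
Where $\vartheta>0$, choose definably $b(\rho)=\rho\,\omega(\rho)\in M$, with $|\omega|=1$, realizing at least half of this supremum. A bounded number of points cuts $(0,\infty)$ into intervals on each of which either $\vartheta=0$, or $\vartheta$ is positive and monotone and $\omega$ is $C^1$ with monotone coordinates.

On an interval of the second kind, $b'=\omega+\rho\omega'$ is tangent to $M$, so $\vartheta\le2\rho|\omega'|$ and $\int\vartheta\,d\rho/\rho\le4N$. Let $\vartheta_n$ be the supremum of $\vartheta$ on $(2^{n-1},2^n]$. Piecewise monotonicity gives $\sum_n\vartheta_n\le C$. Finally, the term of index $s$ in the statement is at most $\sum_{2^n\le4s}2^n\vartheta_n/s$, and these add up to at most $8\sum_n\vartheta_n$.
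\end{proof}

\section{The Key Lemma}\label{s:key}
We show that a bounded number of points can be moved along their strata so that each mutual distance $s$ varies at the rate $\log(1/s)$.

\begin{lemma}\label{lem:key}
There exists $\alpha>0$ with the following property. Let $R>0$ be small, let $\ell=\log(1/R)$ and let $1\le\tau\le\alpha\ell$. Let $x_1,\dots,x_n$, with $n\le2^N$, be distinct points such that $R/3\le|x_i|\le3R$. Then there are vectors $w_i\in T_{x_i}$ and real numbers $\theta_{ik}=O(\tau)$ such that, for $i\ne k$,
\begin{gather*}
|w_i-\ell x_i|\le CRe^{-\tau},\\
\Big|w_i-w_k-\Big(\log\frac1{|x_i-x_k|}+\theta_{ik}\Big)(x_i-x_k)\Big|\le Ce^{-\tau}|x_i-x_k| .
\end{gather*}
\end{lemma}
\begin{proof}
There are finitely many choices for $n$ and for the strata $\Sigma_i\ni x_i$, so we fix them. The tuples of distinct points of $\prod\Sigma_i$ form a bounded subanalytic submanifold $\Sigma$ of $(\R^N)^n$. Let $\pi=(\pi_1,\dots,\pi_n)$ be an analytic mapping of a compact manifold onto $\overline\Sigma$, and discard the components which do not meet $\pi^{-1}(\Sigma)$. After blowings-up, the source is covered by finitely many coordinate cubes $|u_\nu|\le1$, near each of which
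$$\pi=u^b\,f(u),\qquad \pi_i-\pi_k=u^{b^{ik}}f_{ik}(u),$$
with vector valued analytic mappings $f=(f_1,\dots,f_n)$ and $f_{ik}$ that vanish nowhere.

Let $u$ be a point of such a cube with $\pi(u)=(x_1,\dots,x_n)$. The coordinates which vanish at $u$ occur in none of these monomials, and we ignore them. For the others put $y_\nu=\log(1/|u_\nu|)\ge0$. Then
$$\sum b_\nu y_\nu=\ell+O(1),\qquad\sum b^{ik}_\nu y_\nu=\log\frac1{|x_i-x_k|}+O(1).$$
Take $\alpha$ with $4\alpha\sum b_\nu\le1$ in all cubes. For small $R$ there is an index $\nu_0$ with $b_{\nu_0}\ge1$ and $2\alpha\ell\le y_{\nu_0}\le2\ell$. Put $c_\nu=\max(y_\nu-\tau,0)$ for $\nu\ne\nu_0$, and define $c_{\nu_0}$ by $\sum b_\nu c_\nu=\ell$. Thus $c_\nu=y_\nu+O(\tau)$ for all $\nu$.

Consider the vector $\xi=\sum c_\nu u_\nu\partial_{u_\nu}$ at $u$. We have $|c_\nu u_\nu|\le e^{-\tau}$ for $\nu\ne\nu_0$, and $|c_{\nu_0}u_{\nu_0}|\le C\ell e^{-2\alpha\ell}\le Ce^{-\tau}$. Hence $|\xi|\le Ce^{-\tau}$. Since $\Sigma$ is open in $\overline\Sigma$, the mapping $\pi$ sends a neighbourhood of $u$ into $\Sigma$. So $w_i:=d\pi_i(\xi)$ lies in $T_{x_i}$. The two estimates follow from
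$$w_i=\ell x_i+u^b\,df_i(\xi),\qquad w_i-w_k=\Big(\sum b^{ik}_\nu c_\nu\Big)(x_i-x_k)+u^{b^{ik}}df_{ik}(\xi).\qedhere$$
\end{proof}

Taking $n=1$ and $\tau=\alpha\ell$ we get the familiar
\begin{corollary}\label{cor:key}
$|Q_xx|\le C|x|^{1+\alpha}$ for $x$ near $0$.
\end{corollary}

\section{Local model}\label{s:local}
Let $R$ be small and $\ell=\log(1/R)$. We fix a parameter $\lambda$ with $C_0\le\lambda\le\ell/C_0$, where $C_0$ is a large constant, and we put
$$\delta=e^{-\lambda},\qquad\sigma=\delta^N,\qquad\mu=\delta^{N+2}.$$
All constants below are independent of $R$ and $\lambda$.

We dilate the stratification by $1/R$, without changing notation. This affects neither \eqref{eq:Xi} nor Lemma \ref{lem:flat}. For $1/3\le|x|\le3$ we now have $d_0(x)=|x|$ and, by Corollary \ref{cor:key},
\begin{equation}\label{eq:conic}
|Q_xx|\le C\delta .
\end{equation}
The transversality of a vector $v$ to the strata visible from $x$ at the scale $s$ is measured by
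$$q_s(x,v)=\sup\{|Q_av|\ :\ |a-x|\le s\}\le|v| ,$$
which is non-decreasing in $s$. Sums over $s$ always run over powers of $2$. This section proves

\begin{proposition}\label{prop:ann}
There is a constant $K\ge2$, and there is a tame field $Z$ on $\{1/2<|x|<2\}$, such that $\ell x+Z(x)\in T_x$, $|Z|\le C\delta^2$, and almost everywhere
$$\la DZ(x)v,v\ra\ \ge\ \frac13\sum_{s\le\delta^K}q_s(x,v)^2-C\lambda\big(q_{3\delta}(x,v)^2+\delta^2|v|^2\big).$$
\end{proposition}

We first work in the open ball $\Omega$ of radius $\sigma$ centered at a point $x_0$ of the annulus.

\medskip\noindent
{\bf An adapted norm.} Let $j_0\ge1$ be the least index with $d_{j_0}(x_0)\le\delta\,d_{j_0-1}(x_0)$; it exists because $d_N(x_0)=0$. Then $d_{j_0-1}(x_0)\ge\delta^{N-1}/2$. Let $a_0\in S_{j_0}$ be nearest to $x_0$. We have $|a_0-x_0|\le2\delta$ and $d_{j_0-1}(a_0)\ge d_{j_0-1}(x_0)/2$, so the stratum of $a_0$ has dimension $j_0$. Put $L=T_{a_0}$, write $w=w'+w''$ along $L\oplus L^\perp$, and define
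$$\|w\|=|\delta w'+w''| ,\qquad\text{so that}\qquad\delta|w|\le\|w\|\le|w| .$$

If $|y-x_0|\le2\sigma$, then $|y-a_0|\le10\,\delta\,d_{j_0-1}(a_0)$. By \eqref{eq:Xi} we can define $\Theta(y)=\Xi_{a_0}(y)(P_{a_0}\Xi_{a_0}(y))^{-1}:L\to T_y$. For such points $y,z$ and for $w\in L$,
\begin{equation}\label{eq:Theta}
(\Theta(y)w)'=w,\quad|\Theta(y)w-w|\le C\delta|w|,\quad|\Theta(y)-\Theta(z)|\le C\delta^{1-N}|y-z| .
\end{equation}
Since $Q_y\Theta(y)=0$, it follows that
\begin{equation}\label{eq:Q}
|Q_yw|\le C\|w\|\qquad\text{for all }w\in\R^N,\ |y-x_0|\le2\sigma .
\end{equation}

\medskip\noindent
{\bf The expanding field.} A \emph{scale} is a power of $2$ not exceeding $\mu$. For each scale $s$, take a smooth partition of unity $(\chi_\nu)$ of $\R^N$, indexed by the points $\nu$ of a lattice, with $\chi_\nu$ supported in $\{\|x-\nu\|\le s\}$, with overlap at most $C$, and with $|d\chi_\nu(v)|\le C\|v\|/s$. A linear image of a fixed partition will do.

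When the support of $\chi_\nu$ meets $\Omega$, choose a point $a_\nu$ of $\{\|a-\nu\|\le2s\}$ whose stratum has the least possible dimension. For $x\in\Omega$ in this support we have $\|x-a_\nu\|\le3s$, hence $|x-a_\nu|\le3s/\delta\le\sigma$, and \eqref{eq:Q} applies at $a_\nu$. Define on $\Omega$
$$Y_s(x)=\sum_\nu\chi_\nu(x)\,Q_{a_\nu}(x-a_\nu),\qquad M_s(x)=\sum_\nu\chi_\nu(x)\,Q_{a_\nu},\qquad U=\log2\sum_{s\le\mu}Y_s .$$
The operators $M_s(x)$ are symmetric and positive semi-definite.

\begin{lemma}\label{lem:Y}
On $\Omega$ we have $|Y_s|\le Cs$, $|M_sv|\le C\|v\|$ and
$$|M_s(x)v-M_s(y)v|\le C\|x-y\|\,\|v\|/s .$$
Moreover $DY_s=M_s+H_s$, where
$$|\la H_s(x)v,w\ra|\le\beta_s(x)\|v\|\,\|w\|\qquad\text{and}\qquad\sum_s\beta_s(x)\le C .$$
The field $U$ is tame and $|U|\le C\mu$.
\end{lemma}
\begin{proof}
The first three bounds come from \eqref{eq:Q}. Next,
$$\la H_s(x)v,w\ra=\sum_\nu d\chi_\nu(v)\,\la Q_{a_\nu}(x-a_\nu),Q_{a_\nu}w\ra ,$$
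so we can take $\beta_s(x)=Cs^{-1}\sup\{|Q_a(x-a)|:\|x-a\|\le3s\}$. By \eqref{eq:Q}, $|Q_a(x-a)|\le C\|x-a-t\|$ for every $t\in T_a$. Lemma \ref{lem:flat}, with $Aw=\delta w'+w''$, then gives $\sum_s\beta_s(x)\le C$.

We deduce $|Y_s(x)-Y_s(y)|\le C\min(s,|x-y|)$, which gives the modulus of continuity of $U$. Finally $Y_s(x)=0$ once $3s/\delta<d_{N-1}(x)$, so $U$ is smooth outside $S_{N-1}$.
\end{proof}

A scale $s$ is \emph{good at} $x\in\Omega$ if none of the numbers $d_j(x)$ lies in $[s,s/\delta^3]$. All scales but at most $C\lambda$ are good at $x$. For a good scale there is an index $j\ge1$ with $d_j(x)<s$ and $d_{j-1}(x)>s/\delta^3$, and we put $e_s(x)=s/(\delta\,d_{j-1}(x))$. Summing one geometric series for each $j$,
\begin{equation}\label{eq:e}
\sum_{s\ \mathrm{good}}e_s(x)\le C\delta^2 .
\end{equation}
Suppose that $s$ is good at $x$ and that $\chi_\nu(x)\ne0$. The set $\{\|a-\nu\|\le2s\}$ meets $S_j$, and $d_{j-1}(a_\nu)\ge d_{j-1}(x)/2$. So the stratum of $a_\nu$ has dimension exactly $j$. By \eqref{eq:Xi}, when $\|y-x\|\le s$ and $\|z-x\|\le s$,
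\begin{equation}\label{eq:good}
|\Xi_{a_\nu}(y)-\id|\le Ce_s(x),\qquad|\Xi_{a_\nu}(y)-\Xi_{a_\nu}(z)|\le Ce_s(x)\,\frac\delta s\,|y-z| .
\end{equation}

\begin{lemma}\label{lem:pos}
There is a constant $K\ge2$ such that on $\Omega$
$$\sum_{s\le\mu}\la M_s(x)v,v\ra\ \ge\ \frac12\sum_{s\le\delta^K}q_s(x,v)^2-C\delta^2|v|^2 .$$
\end{lemma}
\begin{proof}
Let $s$ be good at $x$, let $\chi_\nu(x)\neq0$ and let $|a-x|\le s$. The vector $\Xi_{a_\nu}(a)P_{a_\nu}v$ lies in $T_a$, so \eqref{eq:good} gives $|Q_av|\le|Q_{a_\nu}v|+Ce_s(x)|v|$. Hence
$$q_s(x,v)^2\le2\la M_s(x)v,v\ra+Ce_s(x)^2|v|^2 .$$
Sum over the good scales and use \eqref{eq:e}. Since $q_s$ is monotone in $s$, its sum of squares over the good scales is at least the same sum over all scales but the $C\lambda$ largest ones.
\end{proof}

\medskip\noindent
{\bf The correction.} We now make the field tangent.

\begin{lemma}\label{lem:E}
There exists $E:\Omega\to L^\perp$ such that
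$$\ell x+U(x)+E(x)\in T_x,\qquad|E|\le C\mu,\qquad|E(x)-E(y)|\le C\lambda\|x-y\| .$$
\end{lemma}
\begin{proof}
The first two conditions define a compact convex set $\mathcal F(x)$. By the finiteness principle on $(\Omega,\|\cdot\|)$, it is enough to define $E$ at distinct points $x_1,\dots,x_n$ of $\Omega$, with $n\le2^N$; the case $n=1$ shows that $\mathcal F(x)$ is not empty. For $i\ne k$ we write $\Delta=x_i-x_k$ and $D=\|\Delta\|$.

\smallskip\noindent
\emph{Step 1: tangent velocities.} Lemma \ref{lem:key} with $e^{-\tau}=\mu$ gives, after dilation, vectors $z_i$ with $\ell x_i+z_i\in T_{x_i}$ and
\begin{equation}\label{eq:z}
|z_i|\le C\mu,\qquad\big\|z_i-z_k-\log(1/|\Delta|)\,\Delta\big\|\le C\lambda D .
\end{equation}
Here we used that $\theta_{ik}$ is a scalar and that $\mu|\Delta|\le D$. These velocities expand in all directions, whereas $U$ expands only across the strata. We shall remove the difference by means of tangent vectors.

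\smallskip\noindent
\emph{Step 2: the part along the strata.} Call a scale $s$ \emph{admissible} if it is good at every $x_i$ and if no distance $\|x_i-x_k\|$ lies in $(s,2s]$. All scales but at most $C\lambda$ are admissible. For admissible $s$, the relation $\|x_i-x_k\|\le s$ is an equivalence relation on our points. Choose a point $y$ in each class, and for $x_i$ in the class of $y$ put
$$t_s(x_i)=\sum_\nu\chi_\nu(y)\,\Xi_{a_\nu}(x_i)P_{a_\nu}(x_i-y)\ \in\ T_{x_i}.$$
For the other scales put $t_s=0$. If $x_i$ and $x_k$ are in the class of $y$, then $|x_k-y|\le s/\delta$, and \eqref{eq:good} gives
\begin{equation}\label{eq:t}
\big|t_s(x_i)-t_s(x_k)-(\Delta-M_s(y)\Delta)\big|\le Ce_s(y)|\Delta|\le Ce_s(y)D/\delta .
\end{equation}
Taking $x_k=y$, we get in particular $\|t_s(x_i)\|\le Cs$.

\smallskip\noindent
\emph{Step 3: summing over the scales.} Fix $i\ne k$ and let
$$\Gamma_s=(Y_s+t_s)(x_i)-(Y_s+t_s)(x_k).$$
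For $s<D$ we use $\|\Gamma_s\|\le Cs$, and these terms add up to at most $CD$. For non-admissible $s$, Lemma \ref{lem:Y} gives $\|\Gamma_s\|\le CD$, and these terms add up to at most $C\lambda D$.

Let now $s\ge D$ be admissible, so that $x_i$ and $x_k$ are in the class of one point $y$. Let $D_s$ be the $\|\cdot\|$-diameter of this class. Integrating $DY_s$ along $[x_k,x_i]$ and adding \eqref{eq:t},
$$|\Gamma_s-\Delta|\le CD\,\frac{D_s}s+CD\,\frac{e_s(y)}\delta+\int_0^1|H_s(x_k+\tau\Delta)\Delta|\,d\tau .$$
The number $D_s$ is one of at most $n^2$ mutual distances, and $D_s\le s$. Hence $\sum_sD_s/s\le2n^2$. By \eqref{eq:e} and Lemma \ref{lem:Y}, the right-hand sides therefore add up to at most $CD$.

Finally, $D\le|\Delta|\le\min(1,D/\delta)$. So the number of admissible scales $s\ge D$, multiplied by $\log2$, equals $\log(1/|\Delta|)+O(\lambda)$; this holds also when $D>\mu$. Altogether
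\begin{equation}\label{eq:Gamma}
\Big\|\log2\sum_s\Gamma_s-\log(1/|\Delta|)\,\Delta\Big\|\le C\lambda D .
\end{equation}

\smallskip\noindent
\emph{Step 4: conclusion.} Let $F_i=z_i-\log2\sum_s(Y_s+t_s)(x_i)$. Then $\ell x_i+U(x_i)+F_i\in T_{x_i}$. By \eqref{eq:z} and \eqref{eq:Gamma},
$$\|F_i\|\le C\mu,\qquad\|F_i-F_k\|\le C\lambda D .$$
Put $E(x_i)=F_i-\Theta(x_i)F_i'=F_i''-(\Theta(x_i)-\id)F_i'$. We have subtracted a vector of $T_{x_i}$. By \eqref{eq:Theta}, $E(x_i)\in L^\perp$ and $|E(x_i)|\le C\|F_i\|\le C\mu$. Moreover
$$|E(x_i)-E(x_k)|\le C\|F_i-F_k\|+C\delta^{1-N}|\Delta|\,|F_k'|\le C\lambda D+C\delta^{1-N}\,\frac D\delta\,\frac\mu\delta\le C\lambda D.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ann}]
Since $E$ takes its values in $L^\perp$, we have $|\la DE\,v,v\ra|\le C\lambda\|v\|\,|v''|\le C\lambda\|v\|^2$ almost everywhere. By Lemma \ref{lem:Y},
$$\la D(U+E)v,v\ra\ge\log2\sum_s\la M_sv,v\ra-C\lambda\|v\|^2 .$$
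For $x\in\Omega$ we have $|a_0-x|\le3\delta$, so that $\|v\|\le q_{3\delta}(x,v)+\delta|v|$. With Lemma \ref{lem:pos}, the field $U+E$ has the required properties on $\Omega$, and it is $O(\mu)$.

Cover the annulus by such balls, and glue with a partition of unity of bounded overlap and of gradient $O(1/\sigma)$. The condition $\ell x+Z(x)\in T_x$ is affine, so it is preserved. The derivatives of the partition contribute $O(\mu/\sigma)=O(\delta^2)$.
\end{proof}

\section{General case}\label{s:gen}
We use Proposition \ref{prop:ann} in two ways. A single large value of $\lambda$ gives errors which are powers of $|x|$, at the price of a small loss in the angular directions. An average over many values of $\lambda$ removes this loss. We write $v^\perp$ for the component of $v$ orthogonal to $x$.

\begin{proposition}\label{prop:fields}
(i) For each $\ve\in(0,1/4]$ there are $\eta>0$ and a tame tangent field $W_\ve$ on a punctured ball centered at $0$ such that $|W_\ve(x)-x|\le|x|^{1+\eta}$ and, almost everywhere,
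$$\la DW_\ve(x)v,v\ra\ge(1-|x|^\eta)|v|^2-\ve|v^\perp|^2 .$$

(ii) There are $p>0$ and a tame tangent field $W$ on a punctured ball centered at $0$ such that $|W(x)-x|\le C|x|\,|\log|x||^{-1-p}$ and, almost everywhere, $\la DW(x)v,v\ra\ge|v|^2$.
\end{proposition}
\begin{proof}
In both cases we choose, for each small $R\in2^\Z$, a field $Z$ on the dilated annulus with $\ell x+Z(x)\in T_x$. In the original coordinates, $x+\ell^{-1}RZ(x/R)$ is then tangent on $\{R/2<|x|<2R\}$, with derivative $\id+\ell^{-1}DZ$. We glue these fields with a radial partition of unity of gradient $O(1/|x|)$. This adds $O(\ell^{-1}\sup|Z|)$ to the derivative.

\smallskip
(i) Take $\lambda=\eta\ell$, so that $\delta=R^\eta$. By \eqref{eq:conic} we have $|Q_ax|\le C\delta$ when $|a-x|\le3\delta$, hence $q_{3\delta}(x,v)\le|v^\perp|+C\delta|v|$. Proposition \ref{prop:ann} gives
$$\ell^{-1}\la DZ\,v,v\ra\ge-C\eta|v^\perp|^2-CR^{2\eta}|v|^2,\qquad|Z|\le CR^{2\eta}.$$
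Choose first $\eta$, and then the radius of the ball, small enough.

\smallskip
(ii) Let $\lambda_k=K^kC_0$ and $\delta_k=e^{-\lambda_k}$, and let $n$ be the largest index with $\lambda_n\le\ell/C_0$. For $0\le k\le n$, let $Z_k$ be the field of Proposition \ref{prop:ann} for $\lambda=\lambda_k$. Write $m_k=\lambda_k\,q_{3\delta_k}(x,v)^2$. The intervals $[3\delta_i,\delta_{i-1}]$ are disjoint, and the $i$-th one contains at least $\lambda_i/2$ powers of $2$, since $K\ge2$ and $C_0$ is large. As $\delta_k^K=\delta_{k+1}$, we obtain
$$\la DZ_k\,v,v\ra\ \ge\ \frac16\sum_{i\ge k+2}m_i\ -\ Cm_k\ -\ C\lambda_k\delta_k^2|v|^2 .$$
So the loss of each field can be paid for by the gains of the earlier ones.

Let $\theta\in(1/2,1)$ and $Z=\sum_{k=0}^n\omega_kZ_k$, with $\omega_0=\theta^n$ and $\omega_k=(1-\theta)\theta^{n-k}$ for $k\ge1$. Then $\omega_0+\dots+\omega_k=\theta^{n-k}$; in particular $Z$ is a convex combination. For $2\le i\le n$, the coefficient of $m_i$ in the resulting lower bound is
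$$\theta^{n-i}\big(\theta^2/6-C(1-\theta)\big).$$
We fix $\theta$ so close to $1$ that this is non-negative. The terms $m_0,m_1\le C|v|^2$ have coefficients at least $-C\theta^n$, and the series $\sum_k\theta^{-k}\lambda_k\delta_k^2$ converges. Hence
$$\la DZ\,v,v\ra\ge-C\theta^n|v|^2,\qquad|Z|\le C\theta^n .$$
Moreover $\theta^n\le C\ell^{-p}$, where $p=\log(1/\theta)/\log K$.

After gluing we have a tame tangent field $\widetilde W$ with $|\widetilde W(x)-x|\le|x|\,\epsilon(|x|)$ and $\la D\widetilde Wv,v\ra\ge(1-\epsilon(|x|))|v|^2$, where $\epsilon(r)=C|\log r|^{-1-p}$. Since $r\epsilon'(r)=o(\epsilon(r))$, the field $W=(1+2\epsilon(|x|))\widetilde W$ is as required near $0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let a finite family of subanalytic subsets of $\R^N$ be given. There exist $r_0,p,C>0$ and injective mappings $\Phi_t:B_{r_0}\to B_{r_0}$, $0<t\le1$, fixing $0$, with $\Phi_1=\id$ and $\Phi_{st}=\Phi_s\circ\Phi_t$, such that:

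(a) $|\Phi_t(x)-\Phi_t(y)|\le t\,|x-y|$, and $\Phi_t^{-1}(X)=X\cap B_{r_0}$ for each $X$ in the family;

(b) as $t\to0$, $\Phi_t/t$ converges uniformly to a $1$-Lipschitz mapping $\Psi$, with $\Psi\circ\Phi_t=t\Psi$ and $|\Psi(x)-x|\le C|x|\,|\log|x||^{-p}$;

(c) $\Psi$ maps $X\cap B_{r_0}$ into the tangent cone of $X$, and onto a neighbourhood of $0$ in this cone when $X$ is closed.
\end{theorem}
\begin{proof}
Let $W$ be the field of Proposition \ref{prop:fields} (ii), extended by $W(0)=0$. By Lemma \ref{lem:flow} and continuity, $\la W(x)-W(y),x-y\ra\ge|x-y|^2$ on a small ball $B_{r_0}$. In particular the flow $\varphi_u$ of $-W$ preserves this ball for $u\ge0$. Since $|W(x)|\le2|x|$, no other trajectory reaches $0$ in finite time. Put $\Phi_t=\varphi_{\log(1/t)}$. Then (a) follows from the last inequality on $W(x)-W(y)$ and from the invariance of the strata.

Since $|\Phi_t(x)|\le t|x|$,
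$$\Big|\frac{\partial}{\partial t}\frac{\Phi_t(x)}t\Big|=\frac{|W(\Phi_t(x))-\Phi_t(x)|}{t^2}\le\frac{C|x|}{t\,|\log(t|x|)|^{1+p}} .$$
The integral of the right-hand side over $(0,1)$ is $O(|x|\,|\log|x||^{-p})$, and (b) follows. Shrinking $r_0$, we also get $|\Phi_t(x)|\ge t|x|/2$.

The first claim of (c) is clear. Let $X$ be closed, and let $w=\lim x_n/t_n$ with $x_n\in X$, $t_n\to0^+$ and $0<|w|<r_0/2$. Following the trajectory of $x_n$ outwards, write $x_n=\Phi_{\tau_n}(y_n)$ with $|y_n|=r_0$. For large $n$ we have $\tau_n\le2|x_n|/r_0<t_n$. So $x_n=\Phi_{t_n}(z_n)$ with $z_n\in X\cap B_{r_0}$, and any limit point $z$ of $(z_n)$ satisfies $\Psi(z)=w$.
\end{proof}

\begin{remark}
We do not know whether the logarithmic error in (b) can be replaced by a power of $|x|$ while keeping (a). The mappings $\Phi_t$ and $\Psi$ are not claimed to be subanalytic.
\end{remark}

\section{Geodesics}\label{s:geo}
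Let $X$ be subanalytic, closed or not. A \emph{geodesic} of $X$ is a curve of $X$, parameterized by arc length, which locally minimizes length among the curves of $X$. When $X$ is an analytic submanifold, such as the regular part of an analytic set, these are the Riemannian geodesics.

\begin{theorem}\label{thm:geo}
(a) There exist $r_0,\eta,C>0$ such that, for every geodesic $\gamma:(0,b)\to B_{r_0}\setminus\{0\}$ of $X$ tending to $0$ as $t\to0$, there is a unit vector $\dot\gamma(0)$ with $|\dot\gamma(t)-\dot\gamma(0)|\le Ct^{\eta}$ for almost every $t$.

(b) As $\rho\to0$, uniformly over the geodesics $\gamma$ of $X$ lying in $B_\rho\setminus\{0\}$, the length of $\gamma$ is at most $(2+o(1))\rho$ and the length of $\gamma/|\gamma|$ is at most $\pi+o(1)$.
\end{theorem}
\begin{proof}
Fix $\ve\le1/4$, and take $W_\ve$ and $\eta$ from Proposition \ref{prop:fields} (i). Let $\gamma:I\to B_\rho\setminus\{0\}$ be a geodesic, with $\rho$ small. Put
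$$r=|\gamma|,\qquad\kappa=|\dot\gamma^\perp|^2=1-\dot r^2,\qquad h=\la W_\ve(\gamma),\dot\gamma\ra .$$
The speed of $\gamma/r$ is $\sqrt\kappa/r$. Apply Lemma \ref{lem:var} to $\gamma$, with $\psi$ supported in a small interval on which $\gamma$ minimizes length, hence also energy. The varied curves lie in $X$, so $\int(\psi\,(1-r^\eta-\ve\kappa)+\dot\psi\,h)\,dt\le0$. Thus, in the sense of distributions,
\begin{equation}\label{eq:h}
\dot h\ \ge\ 1-r^\eta-\ve\kappa\ \ge\ \tfrac12,\qquad\text{while}\qquad|h-r\dot r|\le r^{1+\eta}.
\end{equation}
So $h$ is increasing, and $I$ has length at most $2\rho(1+\rho^\eta)/(1-\ve-\rho^\eta)$. As $\ve$ is arbitrary, this gives the first claim of (b). Also $|h(t)|\ge|t-t_0|/2$ for some $t_0\in\overline I$, whence
\begin{equation}\label{eq:r}
r(t)\ge|t-t_0|/4 .
\end{equation}

Let $w=h/(r+2r^{1+\eta})$. By \eqref{eq:h} we have $|w|\le1-r^\eta/2$ and $|w-\dot r|\le3r^\eta$. Therefore $1-w^2\ge r^\eta/2$ and $|1-w^2-\kappa|\le6r^\eta$. The function $w$ has locally bounded variation, the singular part of its derivative is non-negative, and almost everywhere
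$$r\dot w\ \ge\ 1-\ve\kappa-\dot r^2-Cr^\eta\ \ge\ (1-\ve)(1-w^2)-Cr^\eta .$$
Dividing by $r\sqrt{1-w^2}$, we find
$$\frac d{dt}\arcsin w\ \ge\ (1-\ve)\frac{\sqrt\kappa}r-Cr^{\eta/2-1}.$$
Integrating and using \eqref{eq:r} gives $(1-\ve)\int_I\sqrt\kappa/r\le\pi+C\rho^{\eta/2}/\eta$. This proves (b).

For (a), take $\ve=1/4$. Now $h(0^+)=0$ and $t/4\le r\le t$. Let $A(t)=\int_0^t\kappa$. Since $\dot r\le1-\kappa/2$, we have $r\le t-A/2$. By \eqref{eq:h},
$$r\dot r\ \ge\ h-t^{1+\eta}\ \ge\ t-A/4-2t^{1+\eta}\ \ge\ r-2t^{1+\eta}.$$
Hence $1-\dot r\le8t^\eta$. It follows that $|\dot\gamma-\gamma/r|\le4t^{\eta/2}$, and that the speed of $\gamma/r$ is at most $16\,t^{\eta/2-1}$. This gives (a), with the exponent $\eta/2$.
\end{proof}

\begin{corollary}\label{cor:exp}
Suppose that $X$ is closed, contains $0$, and that $X\setminus\{0\}$ is an analytic manifold near $0$. For small $b$, the geodesics $\gamma:(0,b]\to X\setminus\{0\}$ tending to $0$ form a compact subset of $C^1([0,b],\R^N)$. The mapping $\gamma\mapsto\dot\gamma(0)$ sends this set onto the set of unit vectors of the tangent cone of $X$.
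\end{corollary}
\begin{proof}
These geodesics satisfy $t/4\le|\gamma(t)|\le t$. So, away from $t=0$, they solve a smooth differential equation in a compact set. In particular each of them extends up to a fixed time $b$. Together with Theorem \ref{thm:geo} (a), this gives compactness.

Let $x_n\in X$ tend to $0$, with $x_n/|x_n|\to w$. The path $t\mapsto\Phi_t(x_n)$ joins $0$ to $x_n$ and has length at most $2|x_n|$. So there is a shortest path of $X$ between these points. Its initial velocity is $x_n/|x_n|+O(|x_n|^\eta)$. Extend these paths to $[0,b]$ and take a limit.
\end{proof}

\section{Minimal varieties}\label{s:min}
We use the language of \cite{Si}. Let $V$ be a $k$-varifold of finite mass in an open ball centered at $0$, whose weight $\|V\|$ has no atom at $0$, and let $\mathcal O$ be this ball with $0$ removed. We say that $V$ is \emph{minimal in $X$} in either of the following cases.

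\smallskip\noindent
(M1) $V$ is rectifiable and carried by $X$, and each point of $\mathcal O$ has a neighbourhood in which no compactly supported Lipschitz isotopy preserving $X$ decreases the mass of $V$.

\smallskip\noindent
(M2) $X$ is a $C^2$ submanifold containing $\mathcal O\cap\operatorname{spt}\|V\|$, and $V$ is a stationary varifold of the Riemannian manifold $X\cap\mathcal O$.

\smallskip
Case (M1) contains the mass minimizing rectifiable currents of a compact subanalytic set, away from their boundary; they may run along the singular locus. We denote by $\Pi$ the $k$-plane variable of $V$, and by $\nabla_\Pi$ the component of the gradient along $\Pi$.

\begin{theorem}\label{thm:min}
Let $X$ be subanalytic. There are $r_0,p>0$ and a function $g(r)=1+O(|\log r|^{-p})$, depending only on $X$ and $k$, with the following property. If $V$ is minimal in $X$ in a neighbourhood of $B_R$, and $0<\rho<R\le r_0$, then
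$$g(R)\frac{\|V\|(B_R)}{R^k}-g(\rho)\frac{\|V\|(B_\rho)}{\rho^k}\ \ge\ \frac12\int_{\rho<|x|\le R}\frac{\dist(x,\Pi)^2}{|x|^{k+2}}\,dV .$$
Consequently $\|V\|(B_r)/r^k$ has a finite limit as $r\to0$. Every tangent varifold of $V$ at $0$ is a cone, in the sense that its weight is homogeneous of degree $k$ and that $x\in\Pi$ almost everywhere.
\end{theorem}
\begin{proof}
Let $W$ be the field of Proposition \ref{prop:fields} (ii), and shrink $\mathcal O$ so that $W$ is defined on it. We first show that, for every non-negative $\chi\in C^1_c(\mathcal O)$,
\begin{equation}\label{eq:fv}
\int\big(k\chi+\la W,\nabla_\Pi\chi\ra\big)\,dV\le0 .
\end{equation}
By a partition of unity we may assume that the support of $\chi$ is small.

In case (M1), let $F_u(x)=\varphi_{u\chi(x)}(x)$. For small $u\ge0$ this mapping is increasing along each trajectory, so it defines a Lipschitz isotopy preserving $X$. Its local Lipschitz constant is at most $1+O(u)$, the constant depending on $\chi$. Cover $\|V\|$-almost all points by countably many parameterized $C^1$ pieces, and apply Lemma \ref{lem:var} on each of them, with $G=|v|^2$. Summing over an orthonormal basis $(e_i)$ of $\Pi$ gives
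$$\sum_i|DF_u\,e_i|^2\le k-2u\big(k\chi+\la W,\nabla_\Pi\chi\ra\big)+u\rho_u ,$$
where $\rho_u\to0$ in measure. By the Lipschitz bound we can take $\rho_u$ uniformly bounded. The Jacobian of $F_u$ on $\Pi$ is at most $(k^{-1}\sum_i|DF_u\,e_i|^2)^{k/2}$. Since mass does not decrease, letting $u\to0$ gives \eqref{eq:fv}.

In case (M2), let $\mathbf h_\Pi$ be the trace on $\Pi$ of the second fundamental form of $X$, a vector normal to $X$. Stationarity gives $\int\operatorname{div}_\Pi\xi\,dV=-\int\la\xi,\mathbf h_\Pi\ra\,dV$ for all $\xi\in C^1_c(\mathcal O,\R^N)$. Take $\xi=\chi W_n$, where $W_n$ is a mollification of $W$, so that $\operatorname{div}_\Pi W_n\ge k$. Since $W_n\to W$ locally uniformly and $\la W,\mathbf h_\Pi\ra=0$, we get \eqref{eq:fv}.

The rest follows the classical argument \cite{Si}. Cutting $\chi$ off between the radii $s$ and $2s$ changes the integral by $O(\|V\|(B_{2s}))$, which tends to $0$. So $\chi$ need not vanish near the origin. Write $r=|x|$ and $|W(x)-x|\le r\epsilon(r)$, with $\epsilon(r)=C|\log r|^{-1-p}\le1$. For a non-increasing radial function $\chi=\zeta(r)$, \eqref{eq:fv} gives
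$$\int r|\zeta'|\,\frac{\dist(x,\Pi)^2}{r^2}\,dV\ \le\ \int\big((1+\epsilon)\,r|\zeta'|-k\zeta\big)\,dV .$$
Define
$$g(r)=\exp\int_0^r\frac{k\,\epsilon(s)}{1+\epsilon(s)}\,\frac{ds}s ,\qquad f(r)=g(r)\,r^{-k}.$$
The integral converges because $p>0$, and $(1+\epsilon)rf'=-kf$. By approximation we may take for $\zeta$ the function equal to $f(\rho)-f(R)$ on $[0,\rho]$, to $f-f(R)$ on $[\rho,R]$, and to $0$ beyond, provided the two spheres carry no mass. The right-hand side is then $kf(R)\|V\|(B_R)-kf(\rho)\|V\|(B_\rho)$, while $r|\zeta'|\ge kr^{-k}/2$ on $(\rho,R)$. This proves the formula for such radii, and for all radii by right continuity. Hence $\|V\|(B_r)/r^k$ has a finite limit $\Theta_0$.

Let $V_\infty$ be a limit of dilates of $V$ by factors tending to infinity. Then $\|V_\infty\|(B_r)=\Theta_0r^k$ for all $r$. The integral in the formula is scale invariant and converges at $0$, so $x\in\Pi$ holds $V_\infty$-almost everywhere. The dilates of $W$ converge to $\id$, so \eqref{eq:fv} becomes
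$$\int(k\chi+\la x,\nabla\chi\ra)\,d\|V_\infty\|\le0\qquad\text{for }0\le\chi\in C_c^1(\R^N\setminus\{0\}).$$
Equality holds when $\chi$ is radial. Given any $\chi\in C^1_c(\R^N\setminus\{0\})$, apply the inequality to $\zeta\pm\chi$, with $\zeta\ge|\chi|$ radial. We find that equality holds for $\chi$, which is the homogeneity of $\|V_\infty\|$.
\end{proof}

\begin{remark}
For $k\ge2$ we do not claim that the tangent varifold is unique. The density may vanish at a point of the support, as it does for the horn of the introduction regarded as a variety in itself.
\end{remark}

\begin{remark}
A real analytic Riemannian manifold embeds locally, isometrically and analytically, in a Euclidean space (Janet--Cartan). Through such an embedding the results apply to its subanalytic subsets. They also apply in the setting of \cite{KP,Gr2}. For an analytic family of Hermitian matrices, the graph of the spectral projections $P_i$ over the complement of the discriminant locus is a subanalytic manifold, with metric $|dx|^2+\sum_i\operatorname{tr}(dP_i)^2$. By Theorem \ref{thm:geo}, along any geodesic of this metric which reaches the discriminant locus in finite time, the parameter and all the spectral projections are $C^1$ up to the end point.
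\end{remark}

\end{document}
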